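\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title{Symmetric lattice points in smooth $3$-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Nill has conjectured that for every smooth lattice polytope $P$ with the
  origin in its interior, the intersection $P\cap(-P)$ contains a lattice
  basis. This extends Ewald's conjecture on smooth Fano polytopes. Crespo,
  Pelayo and Santos proved it for polygons, and for $3$-polytopes in which
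  the origin is next to an edge.

  We prove Nill's conjecture for all smooth $3$-polytopes.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Stand on an interior lattice point of a lattice polytope, and look for
lattice steps that can be taken both forwards and backwards without leaving
it. In general there may be none. In a smooth polytope there always seem to
be plenty.

A lattice polytope $P\subset\R^n$ is \emph{smooth} if the primitive edge
vectors at each vertex form a basis of $\Z^n$. Suppose that the origin lies in
the interior of $P$, and consider the set of \emph{symmetric lattice points}
\[
  \E(P):=P\cap(-P)\cap\Z^n .
\]
Does $\E(P)$ contain a basis of $\Z^n$?

The question goes back to the classification of toric Fano manifolds
\cite{Ewald}. These correspond to \emph{monotone} polytopes, the smooth
polytopes with all facets at lattice distance one from the origin. It has
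since come up in the study of Frobenius splittings \cite{Payne} and of
displaceable Lagrangian tori \cite{McDuff}.

\begin{conjecture}[Ewald]
  If $P$ is monotone, then $\E(P)$ contains a lattice basis.
\end{conjecture}

In 2009 Nill proposed that smoothness alone should suffice (see \cite{CPS}).

\begin{conjecture}[Nill]
  If $P$ is a smooth lattice polytope with the origin in its interior, then
  $\E(P)$ contains a lattice basis.
\end{conjecture}

In a fixed dimension Ewald's conjecture is a finite problem, and {\O}bro
\cite{Obro} checked it for $n\le7$. It is also known for deeply monotone
polytopes \cite{CPS} and, more generally, when the facet normals form a
unimodular configuration \cite{Tu}. Nill's conjecture concerns infinitely many
polytopes in each dimension. Crespo, Pelayo and Santos \cite{CPS} proved it
for $n=2$. For $n=3$ they proved it when the origin is at lattice distance one
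from two adjacent facets. Here we settle the three-dimensional case.

\begin{theorem}\label{thm:main}
  Let $P\subset\R^3$ be a smooth lattice polytope with the origin in its
  interior. Then $P\cap(-P)$ contains a basis of $\Z^3$.
\end{theorem}

This has a consequence in every dimension. A \emph{semisimple root} of $P$ is a
lattice vector on which one primitive facet normal takes the value $1$, one
takes the value $-1$, and all others vanish.

\begin{corollary}\label{cor:roots}
  Nill's conjecture, and hence Ewald's, holds for all polytopes whose
  semisimple roots span a subspace of codimension at most three.
\end{corollary}

The proof rests on an idea of Haase, Nill, Paffenholz and Santos \cite{HNPS}:
two lattice polygons that meet without sharing a lattice point must cross, and
a crossing is ruled out by comparing a chord with a parallel lattice segment.
We apply this to the two slices of $P$ on either side of the origin. That works
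when the origin is at distance at most two from some facet. For deeper points
we show that $P\cap(-P)$ is wide, and that wide symmetric bodies contain a
basis.

The division into these two cases follows the proof by Curtis and Liu
\cite{CL} that smooth $3$-polytopes have the integer decomposition property.
We borrow several of their tools, as indicated below. Their theorem says
nothing about $\E(P)$, because $0=0+0$ is a valid decomposition.

Smoothness cannot be traded for depth. In the triangle with vertices $(0,-k)$
and $(\pm k,k^2)$ the origin has lattice distance at least $k$ from every edge.
Yet symmetric points satisfy $(k+1)|y_1|+|y_2|\le k$, so the integral ones
all lie on a line.

Our argument is three-dimensional. Nill's conjecture remains open for $n\ge4$,
and Ewald's remains open in general.

\section{Parallel segments force a common lattice point}

We start from the following result.

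\begin{theorem}[{\cite[Proposition~2.1]{HNPS}}]\label{thm:fourgon}
  If the intersection of two lattice polygons is non-empty and contains no
  lattice point, then it is a $4$-gon whose edges come alternately from the
  two polygons.
\end{theorem}

Let $D\subset\R^2$ be a lattice polytope of any dimension. An \emph{edge
normal} of $D$ is a primitive integral functional whose minimum over $D$ is
attained at more than one point. Call a primitive functional $\nu$ \emph{good}
for a lattice polygon $A$ if $A$ contains a lattice segment of length one on
which $\nu$ is constant and at most $1+\min_A\nu$.

The next statement is the argument of \cite[Theorem~3.2]{HNPS}, with the
hypothesis relaxed as in \cite[Theorem~5]{CL}.

\begin{proposition}\label{prop:cross}
  Suppose that all edge normals of $D$ are good for the lattice polygon $A$.
  If $A\cap(-D)$ is non-empty, then it contains a lattice point.
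\end{proposition}

\begin{proof}
  Suppose that $Z=A\cap(-D)$ is non-empty and contains no lattice point. Then
  $D$ is not a point. If $D$ is a polygon, then $Z$ is a $4$-gon with edges
  $e_1,e_2$ from $A$ and $f_1,f_2$ from $-D$. If $D$ is a segment, then $Z$ is
  a chord joining the relative interiors of two edges $e_1,e_2$ of $A$, and we
  put $f_1=f_2=Z$. In both cases $f_1$ and $f_2$ pass through the interior
  of $A$.

  The lines of $e_1$ and $e_2$ bound a wedge or a strip $W\supset A$. If $W$ is
  a wedge, let $f$ be the chord among $f_1,f_2$ that is farther from the apex.
  If it is a strip, let $f$ be either one. There are an edge normal $\nu$ of
  $D$ and an integer $\gamma$ such that $\nu=\gamma$ on $f$, and such that $Z$
  and the apex (if there is one) lie in $\{\nu\le\gamma\}$. Thus $f$ is a
  longest chord of $W\cap\{\nu\le\gamma\}$ in its direction.

  Since $f$ meets the interior of $A$, we have $\gamma\ge1+\min_A\nu$. As $\nu$
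  is good, $W\cap\{\nu\le\gamma\}$ contains a segment of lattice length one
  parallel to $f$. So $f$ has lattice length at least one. It lies on a lattice
  line, and therefore contains a lattice point. This is a contradiction.
\end{proof}

To control edge normals we use a standard fact about toric surfaces.

\begin{lemma}\label{lem:hull}
  Let $\nu_1,\dots,\nu_m$ be the primitive ray generators of a complete
  unimodular fan in the plane. Let $X\ne\emptyset$ be the set of lattice points
  satisfying some inequalities $\nu_i\ge\beta_i$. Then every edge normal of
  $\conv(X)$ is one of the $\nu_i$.
\end{lemma}

\begin{proof}
  Order the rays cyclically. We may assume $\beta_i=\min_X\nu_i$. Let $p_i$ be
  the lattice point with $\nu_i=\beta_i$ and $\nu_{i+1}=\beta_{i+1}$. We have
  $\nu_{i-1}+\nu_{i+1}=k_i\nu_i$ for some $k_i\in\Z$. Evaluating this at a point
  of $X$ with $\nu_i=\beta_i$ gives $\beta_{i-1}+\beta_{i+1}\le k_i\beta_i$,
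  that is, $\nu_{i-1}(p_i)\ge\beta_{i-1}$.

  So the piecewise linear function on the fan with values $\beta_i$ is concave
  across every ray, and hence concave. It follows that all $p_i$ lie in $X$. A
  functional strictly between $\nu_i$ and $\nu_{i+1}$ then has $p_i$ as its
  only minimizer.
\end{proof}

\section{Near the boundary, opposite slices meet}

In this section and the next, $P$ is as in Theorem~\ref{thm:main}. For a facet
$N$, let $x_N$ be the affine function that measures lattice distance from $N$
and is non-negative on $P$. The \emph{depth} of the origin is
$a:=\min_N x_N(0)$.

\begin{proposition}\label{prop:shallow}
  If $a\le2$, then $\E(P)$ contains a lattice basis.
\end{proposition}

We need two known results. A lattice polygon is \emph{quasi-smooth} if each
vertex has lattice distance one from the line through its two neighboring
boundary lattice points.

\begin{theorem}[\cite{CPS}]\label{thm:plane}
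  If $B$ is a quasi-smooth lattice polygon with the origin in its interior,
  then $\E(B)$ contains a lattice basis.
\end{theorem}

Let $\Delta$ be the unimodular triangle. Call a vertex of a lattice
$3$-polytope \emph{mild} if its tangent cone is unimodularly equivalent to the
cone over $\Pi\times\{1\}$, where $\Pi$ is $\Delta$, $[0,1]^2$ or $2\Delta$.

\begin{theorem}[{\cite[Lemma~4]{CL}}]\label{thm:adjoint}
  Suppose that some point of a smooth lattice $3$-polytope has lattice distance
  at least $3/2$ from all facets. Then moving all facets one unit inwards
  yields a lattice polytope all of whose vertices are mild.
\end{theorem}

Assume $a\le2$ and put
\[
  Q:=\{y\in\R^3: x_N(y)\ge a-1\text{ for all facets $N$ of $P$}\}.
\]
This is a lattice polytope with mild vertices and with the origin in its
interior. Fix a facet $F$ of $P$ with $x_F(0)=a$. We call the linear functional
$\ell:=x_F-a$ the \emph{level}, and write $Q_t:=Q\cap\{\ell=t\}$. The lowest
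level of $Q$ is $-1$, and the highest is at least $1$.

For a vertex $p$ of $Q$, let $\Pi_p$ be the convex hull of the primitive edge
vectors at $p$. It is a copy of one of the three polygons above, and
$p+\Pi_p\subset Q$. A \emph{corner} of $\Pi_p$ is a triple
$(z,\delta_1,\delta_2)$ formed by a vertex $z$ of $\Pi_p$ and the primitive
edge directions of $\Pi_p$ at $z$. Every corner is a basis of $\Z^3$. In this
basis, the coefficients of $\delta_1$ and $\delta_2$ are the lattice distances
from the two facets of $Q$ through the edge with direction $z$. The polygon
$\Pi_p$ consists of the points $z+y_1\delta_1+y_2\delta_2$ with $(y_1,y_2)$ in
$\Delta$, $[0,1]^2$ or $2\Delta$, in their standard positions.

\begin{lemma}\label{lem:bottom}
  If $q$ is a vertex of $Q$ at level $-1$, then $\Pi_q$ has a corner with
  $\ell(z)=\ell(\delta_1)=0$ and $\ell(\delta_2)=1$.
\end{lemma}

\begin{proof}
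  Take a corner at a vertex $z$ that minimizes $\ell$ on $\Pi_q$. Then
  $\ell(z)$, $\ell(\delta_1)$ and $\ell(\delta_2)$ are non-negative integers.
  The vector $-q=y_0z+y_1\delta_1+y_2\delta_2$ is interior to the cone over
  $\Pi_q$, so $y_1,y_2\ge1$. Also $y_0\ge2$, because $\Pi_q$ has no interior
  lattice point. The claim now follows from $\ell(-q)=1$, after possibly
  exchanging $\delta_1$ and $\delta_2$.
\end{proof}

In particular, $Q_{-1}$ is a facet of $Q$. We call $q$ \emph{steep} if $\Pi_q$
is a copy of $2\Delta$. In that case a single edge goes up from $q$, and its
primitive vector $z+2\delta_2$ has level two. At all other vertices of
$Q_{-1}$ the edges going up have primitive vectors of level one.

Two vectors of our basis will come from level zero.

\begin{lemma}\label{lem:middle}
  The polygon $B:=\conv(Q_0\cap\Z^3)$ is quasi-smooth and has the origin in its
  relative interior.
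\end{lemma}

\begin{proof}
  Each vertex $b$ of $Q_0$ lies on an edge of $Q$ that starts at a vertex $q$
  of level $-1$. Suppose first that $q$ is not steep, so that $b$ is a lattice
  point. We check that the primitive edge vectors of $Q_0$ at $b$ lie on a line
  at lattice distance one from the origin.

  If $b$ is interior to the edge, take the corner $(d,\delta_1,\delta_2)$ of
  $\Pi_q$ with $d=b-q$. The edge vectors of $Q_0$ at $b$ are
  $\delta_i-\ell(\delta_i)d$, and they form a basis of the lattice at level
  zero.

  If $b$ is a vertex of $Q$, then the minimum of $\ell$ on $\Pi_b$ is $-1$, and
  $\ell\ge0$ at the vertices of $\Pi_b$ where it is not attained. If the
  minimum is attained only at a vertex $z$, then the edge vectors of $Q_0$ are
  $\delta_i+\ell(\delta_i)z$, where $(z,\delta_1,\delta_2)$ is the corner at
  $z$. Again they form a basis. If it is attained along an edge $[z,z']$, let
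  $\delta$ and $\delta'$ be the directions of the other edges of $\Pi_b$ at $z$
  and $z'$. The edge vectors of $Q_0$ are $\delta+\ell(\delta)z$ and
  $\delta'+\ell(\delta')z'$. Both have lattice distance one from the facet
  spanned by $z$ and $z'$.

  Now let $q$ be steep, with a corner as in Lemma~\ref{lem:bottom}. Then
  $b=q+\frac12z+\delta_2$ is not a lattice point. The lattice points
  $c:=q+z+\delta_2$ and $c+\delta_1$ lie on the two edges of $Q_0$ at $b$, half
  a step away from $b$. They are the only lattice points in the triangle
  $\conv(b,c,c+\delta_1)$. Hence $B$ arises from $Q_0$ by cutting off these
  triangles. The new edges have lattice length one and end on the boundary of
  $Q_0$, so the origin is interior to $B$.

  It remains to examine the ends of the new edges, and by symmetry it suffices
  to consider $c$. Let $\Phi$ be the facet of $Q$ spanned at $q$ by $z$ and
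  $\delta_2$, and let $\xi$ be the lattice distance from $\Phi$. Then
  $\xi(c)=0$, and the neighbor $c+\delta_1$ of $c$ has $\xi=1$. Let $c^*$ be
  the other neighbor of $c$ among the boundary lattice points of $B$. It is
  enough to show that $c^*=c+z$ or $\xi(c^*)=1$.

  Suppose that $c$ is interior to the edge $\Phi\cap Q_0$. Then either
  $c^*=c+z$, or $c$ also belongs to a triangle cut off at the other end of this
  edge. In the second case $\xi(c^*)=1$.

  Suppose that $c$ is a vertex of $Q_0$. It is the midpoint of the points
  $r:=q+z$ and $s:=q+z+2\delta_2$ of $Q$, so it is interior to an edge of $Q$.
  As we saw, the edge vectors $-z$ and $f$ of $Q_0$ at $c$ then form a basis.
  If $c+f\in Q_0$, then $c^*=c+f$ and $\xi(c^*)=1$.

  We claim that $c+f\notin Q_0$ cannot happen. In that case $b^*:=c+\frac12f$
  would be a vertex of $Q_0$ coming from a second steep vertex $q^*$. The
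  description above applies to $q^*$ as well, and shows that $s$ lies on the
  edge going up from $q^*$. So $s$ is a vertex of $Q$ at level one, with edges
  to $q$, $r$ and $q^*$. Their primitive vectors have levels $-2$, $-1$ and
  $-2$, and the edge to $r$ shares a facet with each of the other two. If
  $\Pi_s$ is a square, its fourth vertex has level $-3$, which takes us below
  level $-1$. If $\Pi_s$ is a triangle, then $Q=\conv(s,q,r,q^*)$. But then
  $Q_0=\conv(c,b,b^*)$ has no interior lattice point.
\end{proof}

The third vector will come from comparing the levels $-1$ and $1$. Put
\[
  A:=P\cap\{\ell=-1\},\qquad D:=\conv(Q_1\cap\Z^3).
\]
Since $P$ is smooth, $x_F$ increases by one along the primitive vector of
every edge leaving $F$. Hence $A$ is a lattice polygon. It contains $Q_{-1}$.

\begin{lemma}\label{lem:meet}
  The intersection $A\cap(-D)$ is non-empty.
\end{lemma}

\begin{proof}
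  We show that $0\in Q_{-1}+D$. Let $\nu$ be any linear functional, and let $q$
  be a vertex of $Q_{-1}$ that minimizes $\nu$. It suffices to find a lattice
  point $c\in Q_1$ with $\nu(q+c)\le0$.

  If $q$ is steep, take $c=q+z+2\delta_2$. Then $b=(q+c)/2$ is a vertex of $Q_0$
  whose edges are parallel to those of $Q_{-1}$ at $q$. So $b$ minimizes $\nu$
  on $Q_0$, and $\nu(b)\le0$.

  Otherwise there are one or two edge vectors of level one at $q$. Let $d$ be
  one with the smallest value of $\nu$, and put $b=q+d$. Let $\xi_1,\xi_2$ be
  the lattice distances from the two facets of $Q$ through the edge with
  direction $d$. Let $f_1,f_2$ be the basis of the lattice at level zero that is
  dual to the linear parts of $\xi_1,\xi_2$. Each $f_i$ is either an edge vector
  of $Q_{-1}$ at $q$, or equals $d'-d$ for the second edge vector $d'$ of level
  one. In both cases $\nu(f_i)\ge0$, and one of the points $b+f_i-d$ and
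  $b+f_i$ lies in $Q$.

  We have $-b=\xi_1(0)f_1+\xi_2(0)f_2$ with $\xi_i(0)\ge1$. So every point $c$
  of level one satisfies
  \[
    q+c=\bigl(\xi_1(c)-2\xi_1(0)\bigr)f_1+\bigl(\xi_2(c)-2\xi_2(0)\bigr)f_2 ,
  \]
  and we only need a lattice point $c\in Q_1$ with $\xi_1(c),\xi_2(c)\le2$.

  If $b+d\in Q$, take $c=b+d$. If not, $b$ is a vertex of $Q$, and $\Pi_b$ has a
  corner $(-d,\delta_1,\delta_2)$ with $\delta_i=f_i+k_id$ and integers
  $k_i\ge0$. If $k_i\ge2$ for some $i$, then $Q$ contains
  $b-d+\delta_i=b+f_i+(k_i-1)d$, and by convexity it contains $c=b+f_i+d$. If
  $k_1,k_2\le1$, walk in $\Pi_b$ with steps $\delta_1,\delta_2$ from $-d$ to a
  vertex of positive level. On the way we pass a lattice point of level one.
  This gives a suitable $c$, since $\xi_1,\xi_2\le2$ on $b+\Pi_b$.
\end{proof}

We identify the planes $\{\ell=\pm1\}$ with $\{\ell=0\}$ by translating them by
$\mp d$, for a fixed lattice vector $d$ of level one.

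\begin{lemma}\label{lem:good}
  All edge normals of $D$ are good for $A$.
\end{lemma}

\begin{proof}
  We work in $P$ and call $x_F=\ell+a$ the \emph{height}. The set
  $X:=Q_1\cap\Z^3$ consists of the lattice points of height $a+1$ with
  $x_N\ge a-1$ for all facets $N$.

  Only the facets with a vertex of height at most $a$ matter here. Indeed, let
  $y$ have height $a+1$ and satisfy $x_N\ge0$ for these facets. No other facet
  has a point of height less than $a+1$, so the segment from the origin to $y$
  cannot leave $P$. Suppose in addition that $a=2$ and that $x_N(y)\ge1$ for
  these facets. Then all points of height three near $y$ lie in $P$. A facet
  through $y$ would therefore lie in the plane $\{\ell=1\}$, which is
  impossible when $a=2$.

  Let $N$ be a facet whose lowest vertex $p$ has height $j$, with
  $1\le j\le a$. The edge at $p$ that is not in $N$ goes down. Its primitive
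  vector lowers the height by exactly one, because $j\le2$ and all edges leaving
  $F$ rise in steps of one. Let $x_1,x_2$ be the distances from the two facets
  that contain this edge. Then
  \[
    x_N=t_1x_1+t_2x_2-(x_F-j)
  \]
  with non-negative integers $t_1,t_2$, not both zero. If $j=1$, these two
  facets are the neighbors of $F$ at one of its vertices. We now rewrite the
  condition $x_N\ge a-1$ for lattice points of height $a+1$, given that
  $x_1,x_2\ge a-1$.

  \begin{itemize}
  \item If $a=j=1$, it reads $t_1x_1+t_2x_2\ge1$. This is equivalent to one of
    $x_1\ge1$, $x_2\ge1$ and $x_1+x_2\ge1$.
  \item If $a=j=2$, it reads $t_1x_1+t_2x_2\ge2$. This is automatic unless
    $t_1+t_2=1$. In that case it raises the bound for a lower facet from one
    to two.
  \item If $a=2$ and $j=1$, it reads $t_1x_1+t_2x_2\ge\kappa$ with $\kappa=3$,
    or with $\kappa=4$ if the bound was raised. If $t_1t_2=0$, this is a lower
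    bound on $x_1$ or $x_2$. If $t_1=t_2=1$, it is a lower bound on $x_1+x_2$.
    If $\{t_1,t_2\}=\{1,2\}$ and $\kappa=4$, it is equivalent to
    $x_1+x_2\ge3$. In all other cases it is automatic.
  \end{itemize}

  So $X$ is cut out of the lattice by lower bounds on two kinds of functions:
  the $x_N$ for the neighbors $N$ of $F$, and the sums $x_1+x_2$ that belong to
  vertices $p$ of height one with $t_1,t_2\ge1$. Their linear parts are the rays
  of a unimodular fan, namely the normal fan of $F$ with some cones subdivided.
  By Lemma~\ref{lem:hull}, it suffices to show that these rays are good for $A$.

  If $a=1$, then $A=F$. Each $x_N$ vanishes on an edge of $A$. Each $x_1+x_2$
  vanishes at a vertex of $A$ and equals one at the two neighboring boundary
  lattice points.

  Let $a=2$. For a sum $x_1+x_2$, the point $p$ is a vertex of $A$, and its
  neighbors have $(x_1,x_2)=(1,0)$ and $(0,1)$. So the same argument applies.
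  For a neighbor $N$ of $F$ there is nothing to prove if $N\cap A$ is an edge of
  $A$. Otherwise $N$ is a triangle with apex $p\in A$. Let $e_1,e_2,e_3$ be the
  primitive edge vectors of $P$ at $p$, where $e_1,e_2$ span $N$. Then
  $\ell(e_1)=\ell(e_2)=-1$ and $t:=\ell(e_3)\ge1$. The neighbors of $p$ in $A$
  are $p+e_3+te_1$ and $p+e_3+te_2$, and $x_N=1$ on the segment between them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shallow}]
  By Lemma~\ref{lem:middle} and Theorem~\ref{thm:plane}, $\E(P)$ contains a
  basis of the lattice at level zero. By Lemmas~\ref{lem:meet}
  and~\ref{lem:good} and Proposition~\ref{prop:cross}, there is a lattice point
  $y\in A\cap(-D)$. It lies in $\E(P)$ and has level $-1$, so it completes the
  basis.
\end{proof}

\section{Far from the boundary, the symmetric part is wide}

Write $h_K(v):=\max_{y\in K}v(y)$ for the support function of a convex body
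$K$. The next result is a variant of the width lemma \cite[Lemma~3]{CL}, which
Curtis and Liu trace to an earlier proof communicated to them by Micha{\l}ek.
They obtain the bound $2$ for half-integral points of depth at least $5/2$. We
need a better constant, and gain it by comparing two adjacent normal cones.

\begin{proposition}\label{prop:width}
  If $a\ge3$, then $h_{P\cap(-P)}(v)\ge12/5$ for every non-zero integral
  functional $v$.
\end{proposition}

\begin{proof}
  Put $h=h_P$. Since $P$ is smooth, every integral functional is a non-negative
  integral combination of the primitive outer facet normals at a vertex. Each
  of these normals has $h\ge3$.

  By duality, $h_{P\cap(-P)}(v)=h(w)+h(w+v)$ for some real functional $w$.
  Consider $g(t):=h(w+tv)$. This function is convex and piecewise linear, and
  its slopes are integers. Let $H$ be its minimum. For $k=0,1,2$, let $n_k\ge0$
  be the length of the interval on which the slope is $k$. Let $t_0$ be the
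  midpoint of the interval on which $g=H$. We claim that
  \begin{equation}\label{eq:cone}
    g(t)\ge\tfrac{12}{5}\,|t-t_0|\qquad\text{for all }t\in\R .
  \end{equation}
  This gives $g(0)+g(1)\ge12/5$, as required.

  By symmetry we may assume $t\ge t_0$. The worst case is then the point where
  the slope first exceeds two. There $t-t_0=\frac12n_0+n_1+n_2$ and
  $g(t)=H+n_1+2n_2$. With $H_1:=H+n_1$, inequality \eqref{eq:cone} therefore
  follows from
  \begin{equation}\label{eq:two}
    H\ge3n_0\qquad\text{and}\qquad 3H_1\ge10n_1+2n_2 .
  \end{equation}

  If $n_k>0$, the piece of the line $w+\R v$ with slope $k$ lies in the normal
  cone of one vertex. Expand $v$ in the facet normals generating this cone, and
  collect positive and negative terms to write $v=v_k^+-v_k^-$. Then
  $h(v_k^+)-h(v_k^-)=k$. As $k<3$, we have $v_k^-\ne0$, so $h(v_k^-)\ge3$ and
  $h(v_k^+)\ge3+k$. Both ends of the piece lie in the cone. Hence the
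  coefficients of its initial point are at least those of $n_kv_k^-$, and the
  coefficients of its final point are at least those of $n_kv_k^+$. This gives
  \[
    H\ge3n_0,\qquad H_1\ge4n_1,\qquad H_1\ge3n_2 ,
  \]
  which proves \eqref{eq:two} unless $n_1$ and $n_2$ are both positive.

  In the remaining case, let $\omega$ be the common point of the pieces with
  slopes one and two, so that $h(\omega)=H_1$. It lies in a common face of the
  two cones, and so it has the same expansion in both. Its coefficients are at
  least those of $n_1v_1^+$, and at least those of $n_2v_2^-$. If
  $h(v_2^-)\ge4$, then $H_1\ge4\max(n_1,n_2)$. Otherwise $v_2^-$ is a single
  facet normal $u$ with $h(u)=3$. If $u$ does not occur in $v_1^+$, then
  $H_1\ge4n_1+3n_2$. If it does occur, then $h(v_1^+)\ge6$, because
  $v_1^+\ne u$. So $H_1\ge6n_1$, in addition to $H_1\ge3n_2$. In all three cases
  \eqref{eq:two} holds.
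\end{proof}

\section{Wide symmetric bodies contain a basis}

Let $R=-R$ be a convex body in $\R^n$, and let $\|\cdot\|$ be the norm with
unit ball $R$. Throughout this section we assume that
\begin{equation}\label{eq:wide}
  h_R(v)\ge1\qquad\text{for every non-zero integral functional }v .
\end{equation}
We begin with a planar transference inequality, for which we claim no novelty.

\begin{lemma}\label{lem:planar}
  If $n=2$, there is a lattice basis whose vectors have norm at most $3/2$.
\end{lemma}

\begin{proof}
  Let $y_1$ be a shortest non-zero lattice vector, and consider the lattice line
  parallel to $y_1$ at distance one from the origin. By \eqref{eq:wide} it meets
  $R$. So it contains consecutive lattice points $y$ and $y'=y-y_1$ such that
  $y-\tau y_1\in R$ for some $\tau\in[0,1]$. We are done unless $M:=\|y\|$ and
  $M':=\|y'\|$ both exceed $3/2$, so assume that they do.

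  Choose linear functionals $\varphi,\varphi'$, bounded by one in absolute value
  on $R$, with $\varphi(y)=M$ and $\varphi'(y')=M'$. Put $\alpha=\varphi(y_1)$
  and $\alpha'=-\varphi'(y_1)$. Evaluating at $y-\tau y_1$ gives
  \[
    \tau\alpha\ge M-1>\tfrac12,\qquad (1-\tau)\alpha'\ge M'-1>\tfrac12 .
  \]
  Hence $\alpha,\alpha'>0$ and $1/\alpha+1/\alpha'<2$, so that
  $\alpha+\alpha'>2$. By symmetry we may assume $\alpha\ge\alpha'$, and then
  $\alpha>1$. We also have $M-1\le\alpha\le\|y_1\|\le M$, so
  $0\le M-\alpha\le1<M'$.

  The functional
  \[
    v:=\frac{M'\varphi-(M-\alpha)\varphi'}{\alpha M'+\alpha'(M-\alpha)}
  \]
  satisfies $v(y_1)=1$ and $v(y')=0$, so it is integral. By \eqref{eq:wide},
  its denominator is at most $M'+(M-\alpha)$. This means that
  $(\alpha-1)M'\le(1-\alpha')(M-\alpha)$, which contradicts the inequalities
  just obtained.
\end{proof}

\begin{proposition}\label{prop:basis}
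  If $n=3$, there is a lattice basis whose vectors have norm at most
  $(3+\sqrt3)/2$.
\end{proposition}

\begin{proof}
  Let $\lambda_1\le\lambda_2\le\lambda_3$ be the successive minima of $R$.
  Suppose first that $\lambda_1\le\sqrt3$, and let $y_1$ be a lattice vector of
  norm $\lambda_1$. The projection of $R$ along $y_1$ again satisfies
  \eqref{eq:wide}, so Lemma~\ref{lem:planar} applies to it. Each of the two
  resulting basis vectors has a real lift of norm at most $3/2$, and hence a
  lattice lift of norm at most $(3+\lambda_1)/2$. Together with $y_1$, these
  lifts form the required basis.

  Now let $\lambda_1>\sqrt3$. By \eqref{eq:wide}, the polar body $R^\circ$ has
  no non-zero interior lattice point. Minkowski's two theorems \cite{GL} give
  $\vol(R^\circ)\le8$ and $\lambda_1\lambda_2\lambda_3\vol(R)\le8$. Iriyeh and
  Shibata \cite{IS} proved that $\vol(R)\vol(R^\circ)\ge32/3$ for every
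  symmetric convex body in $\R^3$. Therefore
  $\lambda_1^2\lambda_3\le\lambda_1\lambda_2\lambda_3\le6$. The function
  $t+6/t^2$ decreases on $[\sqrt3,\sqrt[3]6\,]$, so
  \begin{equation}\label{eq:minima}
    \lambda_3<2\qquad\text{and}\qquad\lambda_1+\lambda_3<2+\sqrt3 .
  \end{equation}

  Choose independent lattice vectors $y_1,y_2,y_3$ with $\|y_i\|\le\lambda_i$
  that generate a sublattice $\Lambda$ of least possible index. If
  $\Lambda=\Z^3$ we are done, so assume that it is not. The octahedron
  $\conv(\pm y_1,\pm y_2,\pm y_3)$ contains no lattice points but its vertices
  and the origin. Indeed, any further point could replace the last $y_i$
  occurring in its expansion, and this would lower the index.

  A classical argument of Minkowski now identifies the lattice. The volume of
  the octahedron shows that the index is at most six. Each non-zero class of
  $\Z^3/\Lambda$ has a representative with coordinates in $[-\frac12,\frac12]$
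  with respect to the $y_i$, and their absolute values must add up to more than
  one. This leaves $(\frac12,\frac12,\frac12)$ as the only possible class of
  order two, and it excludes the order three. It also excludes the orders four
  and five, as one sees by considering a class together with its double. So
  $\Z^3$ is generated by $\Lambda$ and $y:=(y_1+y_2+y_3)/2$. This remains true
  if we change the signs of the $y_i$.

  The sum of the second and third coordinates is thus an integral functional. By
  \eqref{eq:wide}, $R$ contains a point $x=x_1y_1+x_2y_2+x_3y_3$ with
  $|x_2|+|x_3|\ge1$. We choose the signs of the $y_i$ so that all $x_i\ge0$, and
  claim that
  \[
    2\|y\|\le1+\lambda_1+\lambda_3 .
  \]
  Suppose not, and let $\varphi$ be a linear functional, bounded by one on $R$,
  with $\varphi(y)=\|y\|$. From $\varphi(y_i)\le\lambda_i$ we get
  \[
    \varphi(y_1)>1+\lambda_1-\lambda_2>0,\qquad
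    \varphi(y_2)>1,\qquad
    \varphi(y_3)>1+\lambda_3-\lambda_2\ge1 .
  \]
  Then $\varphi(x)>1$, which is absurd. By the claim and \eqref{eq:minima}, the
  basis $y_1,y_2,y$ has the required norms.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

All that is left is to compare two constants.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  If the origin has depth at most two, apply Proposition~\ref{prop:shallow}.
  Otherwise Proposition~\ref{prop:width} shows that
  $R=\frac5{12}\bigl(P\cap(-P)\bigr)$ satisfies \eqref{eq:wide}. By
  Proposition~\ref{prop:basis}, there is a lattice basis in
  $\frac{3+\sqrt3}{2}R$. Since $\frac{3+\sqrt3}{2}<2.37<\frac{12}{5}$, this
  basis lies in $P\cap(-P)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:roots}]
  We use induction on $n$. For $n\le3$ the statement is trivial or follows from
  Theorems~\ref{thm:plane} and~\ref{thm:main}. Let $n\ge4$, and write
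  $P=\{y:u_i(y)\ge-a_i\}$ with primitive facet normals $u_i$. There is a
  semisimple root $e$, say with $u_1(e)=1$ and $u_2(e)=-1$. Note that
  $\pm e\in P$.

  The projection $\pi$ along $e$ maps the first facet of $P$ unimodularly onto
  $\pi(P)$. So $\pi(P)$ is a smooth lattice polytope with the origin in its
  interior. It is defined by the facet inequalities $u_i\ge-a_i$ for $i\ge3$
  together with $u_1+u_2\ge-a_1-a_2$. On any semisimple root $e'\ne\pm e$,
  exactly two of these functionals are non-zero, with values $1$ and $-1$. Both
  define facets, because $\pi(P)$ is bounded. Thus $\pi(e')$ is a semisimple
  root of $\pi(P)$, and by induction $\E(\pi(P))$ contains a lattice basis.

  Let $y$ be a lattice lift of one of its vectors. Then $|u_i(y)|\le a_i$ for
  $i\ge3$, and $|u_1(y)+u_2(y)|\le a_1+a_2$. By adding an integer multiple of
  $e$ we can arrange that $|u_1(y)|\le a_1$ and $|u_2(y)|\le a_2$, so that
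  $y\in\E(P)$. These lifts and $e$ form a lattice basis.
\end{proof}

\end{document}
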